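\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
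\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title[The optimal dimension of proper affine actions]{The optimal dimension of proper affine actions for right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel showed that every right-angled Coxeter group of rank $k$ acts properly and affinely in dimension $k(k-1)/2$. We prove that this dimension is exactly optimal for every $k>100$: the group $(\ZZ/2\ZZ)^{k-1}*\ZZ/2\ZZ$, although virtually free, has no proper affine action in any smaller dimension. We also extend the existence theorem, in the same dimension, to all Coxeter groups of type FC.
\end{abstract}

\maketitle

\section{Introduction}

Which groups act properly discontinuously by affine transformations, and how much room do they need? Milnor \cite{Mi} asked whether such a group must be virtually solvable. Margulis \cite{Ma} found that it need not be: nonabelian free groups act properly on~$\RR^3$. Closed hyperbolic surface groups do not \cite{FG,Me}, and for a long time it was unknown whether they could act in any dimension.

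Danciger--Gu\'eritaud--Kassel \cite[Th.\,1.1]{DGK} settled this, and much more, by constructing a proper affine action on $\RR^{k(k-1)/2}$ of each right-angled Coxeter group with $k$ generators. Far smaller dimensions suffice in examples, such as $\RR^6$ for surface groups \cite{DGK,BCS}; see also \cite{Z} for some virtually free groups. To our knowledge, the general bound has been neither lowered nor shown to be necessary.

\subsection{The optimal dimension}

A Coxeter group with generators $s_1,\dots,s_k$ and relations $(s_is_j)^{m_{i,j}}=1$ is of \emph{type FC} if every set of generators for which all the $m_{i,j}$ are finite generates a finite group. Examples include the right-angled Coxeter groups, all graph products of finite Coxeter groups, and the reflection groups of compact hyperbolic Coxeter polygons with at least four sides.

\begin{theorem}\label{thm:main}
\begin{enumerate}
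\item Every Coxeter group of type FC on $k$ generators has a proper affine action on $\RR^{k(k-1)/2}$.
\item For $k>100$ this dimension cannot be lowered, even among right-angled groups: the group $(\ZZ/2\ZZ)^{k-1}*\ZZ/2\ZZ$ has a proper affine action on~$\RR^D$ if and only if $D\geq k(k-1)/2$.
\end{enumerate}
\end{theorem}

Part~(2) is the main result. It makes no assumption on the linear part of the action, which may be reducible, non-semisimple or non-discrete.

\begin{remarks}
(a) The group in~(2) has a free subgroup of finite index, which acts properly on~$\RR^3$. So the minimal dimension is unbounded within a commensurability class.

(b) Every Coxeter group acts properly in some dimension \cite[Cor.\,1.3]{DGK}, but (1) fails without a hypothesis on the group: the $(2,3,7)$ triangle group has $k=3$ and contains a surface group.

(c) The condition $k>100$ is used only in the dimension counts of Section~\ref{sec:lower}. We do not settle the smaller values of~$k$.
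\end{remarks}

\subsection{An obstruction to properness}

Let $\EE$ be a real affine space. We shall see that below dimension $k(k-1)/2$, a normal subgroup of $(\ZZ/2\ZZ)^{k-1}*\ZZ/2\ZZ$ has to act in the following way.

\begin{definition}\label{def:standard}
A group $\Lambda\subset\Aff(\EE)$ is \emph{standard} if:
\begin{itemize}
\item its Zariski closure is Zariski-connected, of the form $S\ltimes U$ with $U$ unipotent and $S$ semisimple and noncompact;
\item each simple ideal of $\fs_\CC$ is $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or $\mathfrak{sp}_d$ for some $d\geq 9$;
\item each nontrivial composition factor of the complexified linear part is the standard module $\CC^d$ of one of these ideals, or its dual.
\end{itemize}
\end{definition}

Standard groups can act properly: Abels--Margulis--Soifer \cite{AMS1} gave examples with $S=\SO(2m,2m-1)$. This becomes impossible in the presence of involutions whose two eigenspaces are unbalanced. Below, the normalizer of $\Lambda$ acts on $\fs$ through the identification $S=(S\ltimes U)/U$.

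\begin{theorem}\label{thm:obstruction}
Let $\Lambda\subset\Aff(\EE)$ be standard, and let $\cT$ be a set of affine involutions normalizing~$\Lambda$. Suppose that for each simple ideal $\fa$ of $\fs_\CC$:
\begin{enumerate}
\item every $s\in\cT$ preserves $\fa$, and acts on it as conjugation by a nonscalar involution $s_\fa$ of $\GL_d(\CC)$, $\mathrm{O}_d(\CC)$ or $\mathrm{Sp}_d(\CC)$, according to the type of~$\fa$;
\item some $s\in\cT$ satisfies $|\tr s_\fa|\geq 5$.
\end{enumerate}
Then the action of $\Lambda$ on $\EE$ is not properly discontinuous.
\end{theorem}

The closest earlier obstructions descend from Margulis's opposite sign lemma \cite{Ma}. Abels--Margulis--Soifer \cite{AMS1,AMS2} treated the standard representation of $\SO(p,q)$, and Smilga \cite{Sm} a large class of irreducible representations. Those results depend only on the Zariski closure of the linear part. Theorem~\ref{thm:obstruction} also applies to Zariski closures which do contain proper Zariski-dense subgroups, and it allows arbitrary extensions between composition factors.

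\subsection{An outline: non-properness from controllability}

Split the ambient space into expanded, neutral and contracted directions. A matrix in general position then has a \emph{neutral block}, the middle entry of its block Gauss decomposition. The neutral block is almost multiplicative on Schottky semigroups, and its translation part plays the role of the Margulis invariant. To disprove properness, it suffices to find infinitely many elements of such a semigroup whose neutral blocks move a given point by a bounded amount.

On $\CC^d$ we take the neutral space to have dimension $\max_{s\in\cT}|\tr s_\fa|$. An involution realizing this maximum lets us follow a word backwards while inverting its neutral block exactly. We deduce that the linear neutral blocks are dense in a large Lie group. They can therefore be used to steer the unipotent part, which contains the translations. At large scale this is a control problem in a nilpotent group, which we solve by adapting the symmetry argument of Sussmann \cite{Su}.

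For Theorem~\ref{thm:main}.(1) we use the deformation of the Tits representation from \cite{DGK}, and replace contraction in pseudo-Riemannian hyperbolic space by an estimate on roots.

\subsection{Plan of the paper}

Section~\ref{sec:prelim} introduces neutral blocks. Section~\ref{sec:control} gives a general criterion for non-properness, from which Theorem~\ref{thm:obstruction} is derived in Section~\ref{sec:invol}. Theorem~\ref{thm:main}.(2) is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:main}.(1) in Section~\ref{sec:FC}, which can be read independently.

\section{Notation and reminders}\label{sec:prelim}

We identify real algebraic groups with their real points. We use freely that a nonempty compact subsemigroup of a linear group is an algebraic subgroup, that the Zariski closure of a nonempty subsemigroup is a group, and that the Lie algebra of a closed Zariski-dense subgroup is an ideal.

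\subsection{Affine groups}\label{subsec:affine}

We view $\EE$ as an affine hyperplane, not containing~$0$, of a vector space~$W$. Thus $\Aff(\EE)\subset\GL(W)$. Let $G=S\ltimes U\subset\Aff(\EE)$ be Zariski-connected, with $S$ semisimple and $U$ unipotent. We write $\bar g\in S$ for the projection of $g\in G$. The group $S$ fixes a point $o\in\EE$. We fix a $G$-invariant filtration of~$W$ on whose graded pieces $U$ acts trivially, and an $S$-invariant splitting of it.

\subsection{Neutral blocks}\label{subsec:neutral}

Let $H$ be a general linear group, or a finite product of such groups, acting on the corresponding direct sum~$V$. Let $X$ be a noncentral element of its Lie algebra, diagonalizable with integer eigenvalues. Write $V=V^+\oplus V^0\oplus V^-$ according to the signs of these eigenvalues. Let $Z$ be the centralizer of~$X$ in~$H$. Let $\fu^+$ and $\fu^-$ be the sums of the positive and of the negative eigenspaces of $\operatorname{ad}X$, and $U^\pm=1+\fu^\pm$.

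The set $\Omega=U^-ZU^+$ is Zariski-open, and each $g\in\Omega$ is uniquely a product $u^-(g)\,z(g)\,u^+(g)$. If $g$ lies in an algebraic subgroup containing $\exp(\RR X)$, then so do its three factors \cite[Prop.\,2.1.8]{CGP}. The \emph{neutral block} of $g$ is $\nu(g)=z(g)|_{V^0}$. For $x\in V^0$ there is a unique $v\in V^+$ with $g(x+v)\in V^0\oplus V^-$, and
\begin{equation}\label{eq:schur}
g(x+v)\in\nu(g)x+V^-.
\end{equation}
Fix norms and set
\begin{align*}
c(g)&=\max\big(\|\Ad z(g)|_{\fu^-}\|,\ \|\Ad z(g)^{-1}|_{\fu^+}\|\big)>0,\\
\theta(g)&=c(g)+\max\nolimits_\pm\|u^\pm(g)-1\|.
\end{align*}
For $\Lambda\subset H$, let $\Lambda_\eta=\{g\in\Lambda\cap\Omega\mid\theta(g)\leq\eta\}$. A sequence in~$H$, or a family indexed by a real parameter $T\to+\infty$, is \emph{regular} if it eventually lies in~$\Omega$ and $\theta$ tends to~$0$ along it.

If $g=u^-zu^+$ and $g'=v^-z'v^+$, and if $u^+\delta v^-=a^-z_0a^+\in\Omega$, then
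\begin{equation}\label{eq:product}
g\delta g'=\big(u^-\cdot za^-z^{-1}\big)\,\big(zz_0z'\big)\,\big(z'^{-1}a^+z'\cdot v^+\big).
\end{equation}
This gives the following version of the usual estimates for Schottky semigroups (compare \cite{Be}).

\begin{lemma}\label{lem:product}
There exist $\eta_0,C>0$ with the following properties.
\begin{enumerate}
\item For $\eta\leq\eta_0$, the set $H_\eta$ is a semigroup. For $g,g'\in H_\eta$ we have $c(gg')\leq\frac12\min(c(g),c(g'))$ and $\nu(gg')=\nu(g)\,\eps\,\nu(g')$, where
\[\eps=\nu\big(u^+(g)u^-(g')\big),\qquad\|\eps-1\|\leq C\min(\theta(g),\theta(g')).\]
\item Let $(b_n),(b'_n)$ be regular. For $\delta\in\Omega$, the sequence $(b_n\delta b'_n)$ is regular, and $\nu(b_n\delta b'_n)=\nu(b_n)\eps_n\nu(b'_n)$ with $\eps_n\to\nu(\delta)$. For arbitrary $g_n\in H_{\eta_0}$, the sequence $(b_ng_nb'_n)$ is regular.
\item If $\Ad(w)X=-X$, then $g\mapsto wg^{-1}w^{-1}$ preserves regular sequences, and $\nu(wg^{-1}w^{-1})=w\nu(g)^{-1}w^{-1}$.
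\end{enumerate}
\end{lemma}

\begin{proof}
In (1), apply \eqref{eq:product} with $\delta=1$. The elements $a^\pm$ and $z_0$ are $O(\eta)$-close to~$1$, and $z_0=1$ if $u^+=1$ or $v^-=1$. For small~$\eta$ we get $c(gg')\leq 2c(g)c(g')$ and
\[\|u^-(gg')-1\|\leq\|u^-(g)-1\|+O(\eta)\,c(g),\]
and symmetrically for~$u^+$. This proves~(1). Part~(2) is read off \eqref{eq:product} in the same way, and (3) holds because $w$ exchanges $U^+$ and~$U^-$.
\end{proof}

\subsection{Small representations}

The following is a standard consequence of Weyl's dimension formula; see \cite[Th.\,5.1]{L} for the list of small modules.

\begin{fact}\label{fact:small}
Let $d\geq 75$, and let $V$ be a nontrivial irreducible module of $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or $\mathfrak{sp}_d$, other than $\CC^d$ and its dual. Then $\dim V\geq d(d-1)/2$ in the first two cases, and $\dim V\geq d(d-1)/2-1$ in the third. If $V$ is a self-dual $\mathfrak{sl}_d$-module, then $\dim V\geq d^2-1$.
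\end{fact}

\section{Controllability and non-properness}\label{sec:control}

Let $\Lambda$ be a Zariski-dense subgroup of a group $G=S\ltimes U$ as in Section~\ref{subsec:affine}. Fix a nonzero $X\in\fs$, diagonalizable on $W$ with integer eigenvalues, and suppose that $\Ad(w)X=-X$ for some $w\in S$. We use Section~\ref{subsec:neutral} with $H=\GL(W)$.

The image of $G\cap Z$ in $\GL(W^0)$ is a semidirect product $\cN=L\ltimes N_0$, where $L$ is the image of $S\cap Z$ and $N_0$ that of $U\cap Z$. An element $g\in G$ lies in $\Omega$ if and only if $\bar g$ does, and then $\ell(g):=\nu(\bar g)$ is the $L$-component of~$\nu(g)$. Let $M=[L^\circ,L^\circ]$, and let $K$ be a maximal compact subgroup of~$M$. Here $L^\circ$ is the identity component, and a group written as a superscript denotes its fixed vectors.

\begin{proposition}\label{prop:criterion}
Suppose that:
\begin{itemize}
\item[(i)] the closure $\Sigma$ of $\ell(\Lambda\cap\Omega)$ in $L$ is a group containing~$M$;
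\item[(ii)] $\ell$ converges in $L$ along some regular sequence of~$\Lambda$;
\item[(iii)] $(W^0)^K=W^S$.
\end{itemize}
Then $\Lambda$ does not act properly discontinuously on~$\EE$.
\end{proposition}

The proof occupies the rest of this section. Regular sequences and families are taken in~$\Lambda$.

\subsection{The directions of escape}

Call a regular sequence \emph{tame} if $\ell$ converges along it. By (ii) and Lemma~\ref{lem:product}.(2), the limits of $\ell$ along tame sequences form a closed subset of $\Sigma$ containing $x_0\Sigma x_0$ for some $x_0\in\Sigma$. They therefore fill~$\Sigma$.

Consider the connected subgroups of~$N_0$, normal in~$\cN$, modulo which $\nu$ is bounded along every tame sequence. This collection contains $N_0$ and is stable under intersection. Let $N$ be its smallest element. Let $\Xi$ be the set of $\beta\in\cN$ such that $\nu\to\beta$ modulo~$N$ along some regular sequence.

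\begin{lemma}\label{lem:Xi}
The set $\Xi$ is a closed Zariski-dense subgroup of~$\cN$ containing $\nu(\Lambda\cap\Omega)$ and~$NM$. The group $NM$ is normal in~$\cN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:product}.(1) and a diagonal argument, $\Xi$ is a closed semigroup. It maps onto~$\Sigma$, by the definition of~$N$. An element of $\Xi\cap N_0$ outside $N$ would have unbounded powers modulo~$N$, and would yield a tame sequence unbounded modulo~$N$. Hence $\Xi\cap N_0=N$. It follows that $\Xi$ is a group and that $\Xi/N\to\Sigma$ is an isomorphism.

Since $1\in\Xi$, Lemma~\ref{lem:product}.(2) gives $\nu(\Lambda\cap\Omega)\subset\Xi$, so $\Xi$ is Zariski-dense. The derived algebra of $\mathrm{Lie}(\Xi/N)$ is thus an $\cN$-invariant ideal of $\mathrm{Lie}(\cN/N)$, isomorphic to $\fm=\mathrm{Lie}(M)$. A semisimple ideal lies in every Levi subalgebra, so this ideal equals~$\fm$.
\end{proof}

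We now describe how to reverse a sequence. Choose $\delta\in\Lambda$ with $\delta w^{-1},w\delta^{-1}\in\Omega$, and a regular sequence $(b_n)$ with $\nu(b_n)\to1$ modulo~$N$. If $(g_n)$ is regular, then by Lemma~\ref{lem:product} so is
\[g_n^*=b_n\delta g_n^{-1}\delta^{-1}b_n=b_n(\delta w^{-1})(wg_n^{-1}w^{-1})(w\delta^{-1})b_n,\]
and
\begin{equation}\label{eq:flip}
\nu(g_n^*)=\nu(b_n)\,\omega_n\,\nu(g_n)^{-1}\,\omega'_n\,\nu(b_n),
\end{equation}
where $\omega_n\to\omega:=\nu(\delta w^{-1})w$ and $\omega'_n\to\omega':=w^{-1}\nu(w\delta^{-1})$ in $\GL(W^0)$. If $(g_n)$ is tame, then so is $(g_n^*)$, and so $\nu(g_n)$ is bounded modulo $w^{-1}Nw$. By minimality, $w$ normalizes~$N$. Hence $\omega$ normalizes $N$ and~$NM$. Taking $g_n=b_n$ shows that $\omega\omega'\in\Xi$.

\subsection{Rescaling}

We pass to the asymptotic cone of~$N$, as in \cite{Pa}. Identify $N$ with its Lie algebra $\fn$ by the exponential map. Choose a $K$-invariant splitting $\fn=\fn_1\oplus\fn_2\oplus\cdots$ of the lower central series. Let $\ab:N\to\fn_1$ be the abelianization, and let $\Delta_T$ be multiplication by $T^i$ on~$\fn_i$. The group laws
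\[x*_Ty=\Delta_T^{-1}(\Delta_Tx\cdot\Delta_Ty)\]
are polynomial in $(x,y,1/T)$. They converge to a group law~$*$, whose Lie algebra is graded and generated by~$\fn_1$. If $\alpha_T\to\alpha$ in the normalizer of~$N$, then $\Delta_T^{-1}\Ad(\alpha_T)\Delta_T$ converges to a graded automorphism $\alpha_\infty$ of $(\fn,*)$.

Let $\cA$ be the set of $x\in\fn$ for which some regular family $(g_T)$ satisfies
\[\nu(g_T)=\Delta_T(x_T)\,\beta_T,\qquad x_T\to x,\quad\beta_T\to1.\]
For any $\beta\in\Xi$, repeating the terms of a regular sequence gives a regular family $(b_T)$ with $\nu(b_T)=n_T\beta_T$, where $\beta_T\to\beta$ and $n_T\in N$ grows as slowly as we wish. We call it a \emph{slow family} with limit~$\beta$.

\begin{lemma}\label{lem:A}
The set $\cA$ is a closed subsemigroup of $(\fn,*)$ containing~$0$. It is stable under the dilations $\Delta_\lambda$ for $\lambda>0$, under $\beta_\infty$ for $\beta\in\Xi$, and under $x\mapsto-\omega_\infty x$.
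\end{lemma}

\begin{proof}
Use a diagonal argument for closedness, Lemma~\ref{lem:product}.(1) for products, a slow family for~$0$, and the family $(g_{\lambda T})$ for dilations. For $\beta_\infty$, multiply $g_T$ on the left and right by slow families with limits $\beta$ and~$\beta^{-1}$. For the last map, apply \eqref{eq:flip} with $(b_T)$ slow, and multiply on the right by a slow family with limit $(\omega\omega')^{-1}$.
\end{proof}

\begin{lemma}\label{lem:interior}
The semigroup $\cA$ has nonempty interior.
\end{lemma}

\begin{proof}
\emph{Step 1: repeating an element, with corrections.} Fix a small $\kappa>0$, and a compact neighborhood $B$ of $1$ in~$\Xi$ of diameter at most~$\kappa$. If $\eta\leq\kappa$ is small enough, there is a finite set $F\subset\Lambda_\eta$ with the following property:
\begin{center}
if $g,u\in\Lambda_\eta$ and $\nu(g),\nu(u)\in NB$, then $\nu(guf)\in NB$ for some $f\in F$.
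\end{center}
Indeed, modulo~$N$ the element $\nu(gu)$ lies in a fixed compact subset of~$\Xi$. The set $\nu(\Lambda_\eta)$ is dense in $\Xi$ modulo~$N$, so we can take $\nu(F)$ to be a fine net of the inverse of that compact set. The remaining error is $O(\eta)$, by Lemma~\ref{lem:product}.(1).

Let $u\in\Lambda_\eta$ satisfy $\nu(u)=x\beta$ with $x\in N$ and $\beta\in B$. Define $g_1=u$ and $g_{p+1}=g_puf_p$, choosing $f_p\in F$ so that $\nu(g_p)=y_p\beta_p$ with $y_p\in N$ and $\beta_p\in B$ for all~$p$. With errors $\eps,\eps'$ as in Lemma~\ref{lem:product}.(1),
\[\nu(g_{p+1})=y_p\cdot(\beta_p\eps)x(\beta_p\eps)^{-1}\cdot\beta_p\eps\beta\eps'\nu(f_p).\]
The last factor is bounded independently of $u$ and~$p$. Therefore the increments $y_p^{-1}y_{p+1}$ stay in a compact set depending on~$u$, and
\begin{equation}\label{eq:increment}
\ab(y_p^{-1}y_{p+1})=(\beta_p\eps)_\infty\ab(x)+e_p,\qquad\|e_p\|\leq C_\kappa.
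\end{equation}
Here $C_\kappa$ does not depend on~$u$, and $(\beta_p\eps)_\infty=1+O(\kappa)$.

\emph{Step 2: drifts belong to $\cA$.} Call $v\in\fn_1$ a \emph{drift} if there are numbers $t_j\to+\infty$ and a regular sequence $(u_j)$ with $\nu(u_j)=x_j\beta_j$, where $x_j\in N$, $\beta_j\to1$ and $\ab(x_j)/t_j\to v$.

Given~$\kappa$, apply Step~1 to $u=u_j$, with $j$ so large that the right-hand side of \eqref{eq:increment} is $t_j(v+O(\kappa))$. Let $P=\lfloor T/t_j\rfloor$. Then $\Delta_T^{-1}y_P$ is a $*_T$-product of $P$ factors, each equal to $P^{-1}(v+O(\kappa))$ when $T$ is large, since the components outside $\fn_1$ are $O(T^{-2})$. The $P$-th power of $v/P$ for $*_T$ is~$v$. As the laws $*_T$ are uniformly smooth, the discrete Gronwall inequality gives $\Delta_T^{-1}y_P=v+O(\kappa)$. Letting $\kappa\to0$ slowly as $T\to+\infty$, we obtain $v\in\cA$.

\emph{Step 3: drifts span $\fn_1$.} Multiplication by slow families shows that their span $Q$ is $\Xi$-invariant, hence $\cN$-invariant. Suppose $Q\neq\fn_1$. By the minimality of~$N$, some tame sequence $(u_j)$ has $\nu(u_j)$ unbounded modulo $\ab^{-1}(Q)$. After extracting a subsequence and multiplying on the right by a slow family, we have $\nu(u_j)=x_j\beta_j$ with $\beta_j\to1$ and $\ab(x_j)\to\infty$ in $\fn_1/Q$.

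Apply Step~1 to $u_j$, with $\kappa$ small and $j$ large. By \eqref{eq:increment}, the vector $\ab(y_p)$ grows at most linearly, and its image in $\fn_1/Q$ grows at least linearly. Along a subsequence, $\ab(y_p)/p\to v\notin Q$ and $\beta_p$ tends to some~$\beta$. Multiplying $g_p$ on the left and right by slow families with limits $1$ and $\beta^{-1}$ shows that $v$ is a drift, a contradiction.

Thus $\cA$ contains one-parameter semigroups $\RR_{\geq0}v$ whose directions generate the Lie algebra of $(\fn,*)$. By the accessibility theorem \cite{Kr}, any such semigroup has nonempty interior.
\end{proof}

\subsection{Symmetrization}

Let $N_o$ be the stabilizer of $o$ in~$N$, and let $\BB$ be the closed unit ball of~$\fn$. The next argument is modeled on \cite{Su}.

\begin{lemma}\label{lem:target}
There exists $y\in\fn$ such that $y*\BB\subset\cA$ and $y=\lim\Delta_T^{-1}(n_T)$ for some elements $n_T\in N_o$.
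\end{lemma}

\begin{proof}
We first find a $K$-fixed point in $\mathrm{Int}(\cA)$. Suppose that $y=\sum y_l\in\mathrm{Int}(\cA)$ has $K$-fixed components $y_1,\dots,y_{i-1}$. There is $r>0$ such that $\Ad(k)y+e\in\mathrm{Int}(\cA)$ for all $k\in K$ and $e\in\fn_i$ with $\|e\|<r$. Choose $k_1,\dots,k_P\in K$ and such an~$e$ so that $e+\frac1P\sum_p\Ad(k_p)y_i$ is the Haar average of the $K$-orbit of~$y_i$. The $*$-product of the elements $\Ad(k_p)y+e$ lies in $\mathrm{Int}(\cA)$. Its first $i$ components are $Py_1,\dots,Py_{i-1}$ and $P$ times this average, so they are $K$-fixed. By induction, $\mathrm{Int}(\cA)$ meets~$\fn^K$.

Both $K$ and $\omega K\omega^{-1}$ are maximal compact subgroups of the connected group $NM\subset\Xi$. After multiplying $\omega$ by an element of~$NM$, which does not affect Lemma~\ref{lem:A}, we may assume that $\omega$ normalizes~$K$. By~(iii), both $\omega$ and $N^K$ preserve~$W^S$. They act trivially on the graded pieces of the filtration induced on~$W^S$, because $G$ fixes the $S$-fixed vectors in each graded piece of~$W$.

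Let $\mathfrak{i}_p$ be the ideal of $\fn^K$ whose elements lower this filtration of $W^S$ by at least $p$ steps. Then $\mathfrak{i}_1=\fn^K$ and $(\Ad\omega-1)\mathfrak{i}_p\subset\mathfrak{i}_{p+1}$. The limits $I_p=\lim\Delta_T^{-1}\mathfrak{i}_p$ are graded ideals of $(\fn^K,*)$, and $(\omega_\infty-1)I_p\subset I_{p+1}$. Hence the map
\[y\longmapsto y*(-\omega_\infty y)\]
sends $\mathrm{Int}(\cA)\cap I_p$ into $\mathrm{Int}(\cA)\cap I_{p+1}$. So $\mathrm{Int}(\cA)$ meets every~$I_p$. For large $p$, the ideal $\mathfrak{i}_p$ annihilates $W^S$, which contains~$o$. A large dilate of a point of $\mathrm{Int}(\cA)\cap I_p$ has the required properties.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:criterion}}

Fix a compact neighborhood $B$ of $1$ in~$\Xi$, and set
\[\mathcal{G}_T=\{g\in\Lambda_{\eta_0}\mid\nu(g)\in B\cdot\Delta_T(\BB)\cdot N_o\}.\]
This set is nonempty for large~$T$. We claim that for large~$T$, every $g\in\mathcal{G}_T$ admits $h\in\Lambda_{\eta_0}$ with $hg\in\mathcal{G}_T$.

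Otherwise there are counterexamples $g_T$ along a sequence $T\to+\infty$. Write $\nu(g_T)\in\beta_T\Delta_T(x_T)N_o$, where we may assume $\beta_T\to\beta\in B$ and $x_T\to x\in\BB$. With $y$ and $n_T$ as in Lemma~\ref{lem:target}, we have $y*(-x)\in\cA$. So there is a regular family $(h_T)$ with $\nu(h_T)=\Delta_T(x'_T)\beta'_T$, where $x'_T\to y*(-x)$ and $\beta'_T\to\beta^{-1}$. By Lemma~\ref{lem:product}.(1),
\[\nu(h_Tg_T)\in\beta''_T\,\Delta_T(x''_T)\,N_o,\qquad\beta''_T\to1\text{ in }\Xi,\quad x''_T\to y.\]
Since $\Delta_T^{-1}\big(\Delta_T(x''_T)n_T^{-1}\big)\to0$, we get $h_Tg_T\in\mathcal{G}_T$ for large~$T$. This proves the claim.

Fix such a~$T$. As $0<c(hg)\leq c(g)/2$, the set $\mathcal{G}_T$ is infinite. Each $g\in\mathcal{G}_T$ sends the point $u^+(g)^{-1}o$ to the point $u^-(g)\nu(g)o$. Both lie in a compact subset of $\EE$ independent of~$g$, so the action is not proper.\qed

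\section{Involutions and density of the neutral blocks}\label{sec:invol}

In this section we prove Theorem~\ref{thm:obstruction}, by checking the hypotheses of Proposition~\ref{prop:criterion} for a conjugate of~$\Lambda$. We first work with the projection $\bar\Lambda\subset S$.

\subsection{Basic setting}

Let $\fs=\bigoplus_j\fs_j$ be the decomposition into real simple ideals. For each~$j$, choose a complex composition factor $V_j$ on which $\fs_j$ acts nontrivially. All other nontrivial composition factors are obtained from the $V_j$ by duality and complex conjugation. We regard $S$ as a subgroup of $H=\prod_j\GL(V_j)$. Each $s\in\cT$ acts on $S$ as conjugation by an involution $\sigma=(\sigma_j)\in H$ normalizing~$\bar\Lambda$.

Let $r_j\geq1$ be the smallest dimension of an eigenspace of $\sigma_j$, as $s$ ranges over~$\cT$. Then $\dim V_j-2r_j\geq5$.

By the classification of real forms, $\fs_j$ is either $\mathfrak{sl}_m(\KK)$ or the algebra of trace-free infinitesimal isometries of a nondegenerate bilinear or sesquilinear form on~$\KK^m$, where $\KK=\RR$, $\CC$ or~$\mathbb{H}$. If $\KK=\mathbb{H}$, then $r_j$ is even. Indeed, an involution $\sigma_j$ realizing $r_j$ commutes with the quaternionic structure up to a scalar, and this scalar is $1$ because $\tr\sigma_j\neq0$.

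Choose $X_j\in\fs_j$ with eigenvalues $1$ and $-1$ on two subspaces of $\KK^m$ of the same dimension, and $0$ on a complement. If there is a form, the two subspaces are isotropic and in duality, and the complement is their orthogonal. We take $\dim_\CC V_j^\pm=r_j$ if the Witt index allows it. If it does not, we take the two subspaces maximal isotropic (possibly zero), so that the complement is anisotropic.

Set $X=\sum X_j$, which is nonzero since $S$ is noncompact. The elements $X$ and $-X$ are in the same Weyl group orbit, so $\Ad(w)X=-X$ for some $w\in S$. A Zariski-dense subgroup of $S$ contains a loxodromic element \cite{Pr}; let $\gamma\in\bar\Lambda$ be one. After conjugating~$X$ into the closed Weyl chamber of~$\gamma$, the sequence $(\gamma^n)$ is regular.

Let $L_j$ be the image of $S\cap Z$ in $\GL(V_j^0)$, and $M_j=[L_j^\circ,L_j^\circ]$. Then $M_j$ is a classical group acting on its standard module $V_j^0$. Since $\dim V_j^0\geq5$, its Lie algebra $\fm_j$ is simple. For every~$j$, either $\dim V_j^\pm=r_j$ or $L_j$ is compact.

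For a set $J$ of indices, let $\nu_J$ be the restriction of $\nu$ to $\bigoplus_{j\in J}V_j^0$. Set $L_J=\nu_J(S\cap Z)$ and $M_J=\prod_{j\in J}M_j$. Let $\Sigma_J\subset L_J$ be the set of limits of $\nu_J$ along regular sequences of~$\bar\Lambda$. It is a closed semigroup, a priori possibly empty.

\subsection{Density}

\begin{lemma}\label{lem:dense}
If $\Sigma_J$ is a group, then it contains $\nu_J(\bar\Lambda\cap\Omega)$ and~$M_J$.
\end{lemma}

\begin{proof}
The first inclusion follows from Lemma~\ref{lem:product}.(2). So $\Sigma_J$ is Zariski-dense in~$L_J$, and its Lie algebra is an ideal.

Suppose that this ideal does not contain $\fm_j$, for some $j\in J$ with $X_j\neq0$. Then $\Sigma_J^\circ$ centralizes~$\fm_j$. For small $\eta$ and $g,g'\in\bar\Lambda_\eta$, the element
\[\nu_J\big(u^+(g)u^-(g')\big)=\nu_J(g)^{-1}\nu_J(gg')\nu_J(g')^{-1}\]
of $\Sigma_J$ is close to~$1$, so it centralizes~$\fm_j$. The semigroup $\bar\Lambda_\eta$ is Zariski-dense in~$S$, since for any $\delta\in\bar\Lambda\cap\Omega$ it contains $\gamma^n$ and $\gamma^n\delta\gamma^n$ for large~$n$. Hence $\nu_J(u^+u^-)$ centralizes $\fm_j$ for all $u^\pm\in U^\pm\cap S$ near~$1$.

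Put $\fu_j^\pm=\fu^\pm\cap\fs_j$. Differentiating once in each variable, we find that the component $\mathfrak{z}$ of $[\fu_j^+,\fu_j^-]$ in the centralizer of~$X$ commutes with $\fm_j$ on~$V_j^0$. But $\fu_j^-\oplus\mathfrak{z}\oplus\fu_j^+$ is a nonzero ideal of~$\fs_j$, so $\mathfrak{z}$ is the whole centralizer of $X$ in~$\fs_j$. This is absurd, as $\fm_j$ is not abelian.

Thus $\Sigma_J$ contains every $M_j$ with $X_j\neq0$. The other $M_j$ are compact. The group $\Sigma_J\cap M_J$ contains a finite-index subgroup of $[\Sigma_J,\Sigma_J]$, so it is Zariski-dense in~$M_J$. Its intersection with the product of the remaining factors is then compact and Zariski-dense in that product, hence equal to it.
\end{proof}

\subsection{Inverses from involutions}

\begin{lemma}\label{lem:turn}
Let $\sigma$ come from an element of~$\cT$. After conjugating $\sigma$ by an element of~$\bar\Lambda$, we have $\sigma w^{-1},w\sigma\in\Omega$. The maps
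\[p=\nu(\sigma w^{-1})\,w\quad\text{and}\quad q=w^{-1}\nu(w\sigma)\]
are then involutions of $V^0$ normalizing each~$M_i$.

Suppose moreover that $\dim V_j^\pm=r_j$, and that $\sigma_j$ acts as $\epsilon\in\{\pm1\}$ on a subspace of codimension~$r_j$. Then for every $S$-conjugate $\tau$ of~$\sigma$, the maps $\nu(\tau w^{-1})w$ and $w^{-1}\nu(w\tau)$ equal $\epsilon$ on~$V_j^0$ whenever they are defined.
\end{lemma}

\begin{proof}
The conditions $\sigma w^{-1},w\sigma\in\Omega$ say that in every~$V_i$, the involution $\sigma_i$ takes each of the flags $V_i^\pm\subset V_i^\pm\oplus V_i^0$ to a flag opposite to it. By Zariski density, it suffices to find one complex flag of this type, isotropic in the orthogonal and symplectic cases, which is opposite to its image.

Let $r=\dim V_i^+\leq r_i$. In the symplectic case $r$ is even, since the eigenspaces of symplectic involutions are symplectic, and $r<r_i$ can occur only for $\KK=\mathbb{H}$. Choose $r$-dimensional subspaces $E_\pm$ of the two eigenspaces of~$\sigma_i$, and an isomorphism $\iota:E_+\to E_-$. In the orthogonal and symplectic cases, take $E_\pm$ nondegenerate and $\iota$ multiplying the form by~$-1$. Let $R$ be the graph of~$\iota$, and let $E$ be a $\sigma_i$-invariant complement of $E_+\oplus E_-$, the orthogonal one if there is a bilinear form. The flag $R\subset R\oplus E$ works.

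By \eqref{eq:schur}, we have $px=x'$ exactly when $\sigma$ sends some point of $x+V^-$ into $x'+V^-$. This relation is symmetric, so $p^2=1$. The element $z(\sigma w^{-1})$ lies in the algebraic group $S\cup S\sigma$, so $p$ normalizes each~$M_i$.

For the last statement, suppose $\tau w^{-1}\in\Omega$. The $\epsilon$-eigenspace of $\tau_j$ meets $V_j^0\oplus V_j^-$ in dimension at least $\dim V_j^0$. It meets $V_j^-$ trivially, because $\tau_jV_j^-\cap V_j^-=0$. So for each $x\in V_j^0$ it contains a point of $x+V_j^-$, and \eqref{eq:schur} gives $\nu(\tau w^{-1})wx=\epsilon x$. The statements on $q$ and $w\tau$ are proved in the same way, with $V^+$ in place of~$V^-$.
\end{proof}

\begin{proposition}\label{prop:group}
If $J$ is the set of all indices, then $\Sigma_J$ is a group.
\end{proposition}

\begin{proof}
Start with the set $J$ of those $j$ for which $L_j$ is compact. Then $\Sigma_J$ is a nonempty compact semigroup, hence a group. We add the other indices one at a time. Suppose that $\Sigma_J$ is a group, let $j\notin J$, and put $J'=J\cup\{j\}$. Take $\sigma$ realizing~$r_j$, and $p,q$ as in Lemma~\ref{lem:turn}.

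Let $a\in\Sigma_J$ and $(x,y)\in\Sigma_{J'}$, where $y$ is the $j$-component. Choose regular sequences $(g_n),(h_n),(k_n)$ in $\bar\Lambda$ with $\nu_J(g_n)\to a$, $\nu_J(h_n)\to1$ and $\nu_{J'}(k_n)\to(x,y)$. The element
\[(g_n\sigma g_n^{-1})\,k_n^{-1}\,(h_n^{-1}\sigma h_n)=\big(g_n\sigma g_n^{-1}w^{-1}\big)\big(wk_n^{-1}w^{-1}\big)\big(wh_n^{-1}\sigma h_n\big)\]
belongs to~$\bar\Lambda$. By Lemma~\ref{lem:product}, the three factors on the right form regular sequences, along which $\nu_J$ tends to $apa^{-1}w^{-1}$, $wx^{-1}w^{-1}$ and $wq$ respectively. By Lemma~\ref{lem:turn}, the neutral blocks of the two outer factors on $V_j^0$ are exactly $\epsilon w^{-1}$ and $\epsilon w$, whatever the behavior of $\nu(g_n)$ and $\nu(h_n)$ on~$V_j^0$. Therefore
\begin{equation}\label{eq:inverse}
(apa^{-1}x^{-1}q,\ y^{-1})\in\Sigma_{J'}.
\end{equation}
The same computation without $k_n$ gives $(apa^{-1}q,1)\in\Sigma_{J'}$ for all $a\in\Sigma_J$. In particular, $\Sigma_{J'}$ is nonempty.

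The involutions $p$ and $q$ each fix a point of the Riemannian symmetric space of~$M_J$. By Lemma~\ref{lem:dense}, we can choose $a_0\in M_J\subset\Sigma_J$ so that $a_0pa_0^{-1}$ and $q$ fix the same point. The powers of $e=a_0pa_0^{-1}q$ are then bounded in each $\Aut(\fm_i)$, for $i\in J$. Since $V_i^0$ is irreducible and $\det(e|_{V_i^0})=\pm1$, the element $e$ generates a relatively compact group. Hence $(e,1)$ is invertible in the closed semigroup~$\Sigma_{J'}$.

Now take $a=x^{-1}a_0$ in \eqref{eq:inverse}. We obtain $(x^{-1}e,y^{-1})\in\Sigma_{J'}$, and so $(x^{-1},y^{-1})\in\Sigma_{J'}$.
\end{proof}

\subsection{Removing fixed vectors}

We now return to $H=\GL(W)$ and to the notation of Section~\ref{sec:control}.

\begin{lemma}\label{lem:refine}
For a suitable choice of~$X$, we have $(W^0)^K=W^S$, and there is a closed group $\Sigma$ with $M\subset\Sigma\subset L$ such that:
\begin{itemize}
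\item[(a)] $\ell(\Lambda\cap\Omega)\subset\Sigma$;
\item[(b)] every element of $\Sigma$ is a limit of $\ell(g_n)$, where $g_n\in\Lambda$ and $(\bar g_n)$ is regular in $\GL(W)$.
\end{itemize}
\end{lemma}

\begin{proof}
First keep the element $X$ chosen above. If a sequence of $S$ is regular in $\prod\GL(V_j)$ and its neutral blocks converge, then $z^{-1}|_{W^+}$ and $z|_{W^-}$ tend to~$0$ along it, so it is regular in $\GL(W)$. By Proposition~\ref{prop:group} and Lemma~\ref{lem:dense}, there is thus a group $\Sigma\supset M$ satisfying (a) and~(b).

A maximal compact subgroup of $M_j$ has no nonzero fixed vector in $V_j^0$, except when $M_j=\SO(d-1,1)^\circ$ with $d=\dim V_j^0\geq5$. For each such exceptional~$j$, choose $Y_j\in\fs_j$ vanishing on $V_j^\pm$, with simple eigenvalues $1,-1$ on $V_j^0$ and all other eigenvalues zero. Let $Y$ be the sum of these elements, and $X'=2X+Y$. We denote the objects attached to $X'$ by primes.

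The element $X'$ is again conjugate to~$-X'$. In $M'$, each exceptional factor is replaced by $\SO(d-2)$, which has no nonzero fixed vector. So $(W'^0)^{K'}=W^S$. Let $\Sigma_Y$ be the centralizer of $Y$ in~$\Sigma$, and let $\Sigma'\supset M'$ be the closure of its restriction to~$W'^0$.

We have $\Omega'\subset\Omega$. For $g\in\Lambda\cap\Omega'$, the block $\ell'(g)$ is the restriction of the middle factor in the Gauss decomposition of $\ell(g)$ with respect to~$Y$. The two outer factors lie in $M\subset\Sigma$, so the middle one lies in~$\Sigma_Y$. This proves~(a) for~$X'$.

Let $x\in\Sigma_Y$ and $t>0$, and apply (b) for $X$ to $\exp(tY)x\in\Sigma$. Along the resulting sequence, $\ell'(g_n)\to x|_{W'^0}$ and $\limsup\theta'(\bar g_n)=O(\mathrm{e}^{-t})$. A diagonal argument proves~(b) for~$X'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obstruction}}

Take $X$ and $\Sigma$ as in Lemma~\ref{lem:refine}. It remains to find a sequence which is itself regular, not only after projection to~$S$.

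Choose a compact neighborhood $B$ of $1$ in $\Sigma$ and a small~$\eta$. By~(b), there is a finite set $F\subset\Lambda$ such that $\theta(\bar f)<\eta$ for all $f\in F$, and $\ell(F)$ is a fine net of~$B^{-1}$. Conjugate $G$ by a map which rescales the summands of the splitting of~$W$ from Section~\ref{subsec:affine}. This leaves $S$ and the projections $\bar g$ unchanged, and can bring each $f\in F$ arbitrarily close to~$\bar f$. We may therefore assume $F\subset\Lambda_\eta$.

By Lemma~\ref{lem:product}.(1), we can choose $f_1,f_2,\ldots\in F$ successively so that $b_n=f_1\cdots f_n$ satisfies $\ell(b_n)\in B$. Moreover $b_n\in\Lambda_\eta$ and $c(b_n)\to0$. Along a subsequence, $u^\pm(b_n)\to u^\pm\in G$ and $\ell(b_n)\to x_0\in\Sigma$.

Write $u^+u^-=a^-z_0a^+$, and set $h=u^-(a^+)^{-1}\in G$. Then $h^{-1}u^-=a^+$ and $u^+h=a^-z_0$. Thus $h^{-1}b_nh=A_nz(b_n)A'_n$ with $A_n\to a^+$ and $A'_n\to a^-z_0$. Since $c(b_n)\to0$, formula \eqref{eq:product} shows that $(h^{-1}b_nh)$ is regular and that $\ell$ converges along it. So $h^{-1}\Lambda h$ satisfies (ii) and~(iii) of Proposition~\ref{prop:criterion}.

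To check~(i), let $\delta\in\Lambda$. We have $u^+\delta u^-=a^-z_0(h^{-1}\delta h)a^+$. Hence $u^+\delta u^-\in\Omega$ if and only if $h^{-1}\delta h\in\Omega$, and in that case
\[\ell(u^+\delta u^-)=\ell(z_0)\,\ell(h^{-1}\delta h).\]
The left-hand side lies in~$\Sigma$, because $\ell(b_n\delta b_n)\to x_0\,\ell(u^+\delta u^-)\,x_0$. Taking $\delta=1$ gives $\ell(z_0)\in\Sigma$. Thus $\ell(h^{-1}\Lambda h\cap\Omega)\subset\Sigma$. Conversely, if $(g_n)$ is as in~(b) with limit $x\in\Sigma$, then $\ell(u^+g_nu^-)\to x$ by \eqref{eq:product}. So $\ell(h^{-1}\Lambda h\cap\Omega)$ is dense in~$\Sigma$, and Proposition~\ref{prop:criterion} applies.\qed

\section{The lower bound for right-angled Coxeter groups}\label{sec:lower}

We now prove Theorem~\ref{thm:main}.(2). Existence for $D\geq k(k-1)/2$ follows from \cite{DGK}, or from Section~\ref{sec:FC}, by adding trivial summands. Set $n=k-1\geq100$, $A=(\ZZ/2\ZZ)^n$ and $\Gamma=A*\ZZ/2\ZZ$. Suppose, for a contradiction, that $\Gamma$ acts properly on an affine space $\EE$ of dimension
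\[D<n(n+1)/2.\]
Since $n\geq100$, we have $2\log_2D\leq n/4$.

\subsection{Discarding the unfaithful factors}

\begin{lemma}\label{lem:normal}
The action is faithful. Moreover, $\Gamma$ has a normal subgroup $\Lambda$ with connected Zariski closure $S\ltimes U$, where $U$ is unipotent and $S$ is semisimple and noncompact, such that the stabilizer in $\Gamma$ of each simple ideal of $\fs_\CC$ acts faithfully on that ideal.
\end{lemma}

\begin{proof}
A nontrivial finite subgroup of $\Gamma$ fixes a unique vertex of the Bass--Serre tree, so its normalizer is finite. In particular the kernel of the action, being finite, is trivial. It also follows that a nontrivial subgroup with normalizer of finite index is infinite. Since $\Gamma$ is virtually a nonabelian free group, any finite intersection of such subgroups contains a nonabelian free group.

Consider the semisimple quotient of the complexified Lie algebra of the Zariski closure of~$\Gamma$. The group $\Gamma$ permutes its simple ideals. For each ideal, take the kernel of the action of its stabilizer on it. Let $\Lambda_0$ be the intersection of those kernels which are nontrivial, or $\Gamma$ if there is none. It is normal in~$\Gamma$ and contains a nonabelian free group. Let $\Lambda_1$ be its intersection with the identity component of its Zariski closure, and $\Lambda=[\Lambda_1,\Lambda_1]$.

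The Zariski closure of $\Lambda$ is the derived group of a connected algebraic group, so it is connected and its radical is unipotent. Write it as $S\ltimes U$. By normality, $\fs_\CC$ is a sum of some of the simple ideals above. Those with nontrivial kernel do not occur, since $\Lambda$ acts trivially on them. Finally, $\Lambda$ is discrete and contains a nonabelian free group, so $S\ltimes U$ is not amenable. Hence $S$ is noncompact.
\end{proof}

\subsection{Elementary abelian subgroups}

Let $\fa$ be a simple ideal of~$\fs_\CC$. Let $B$ be its stabilizer in~$A$, of index~$2^f$, and let $d$ be the least dimension of a nontrivial $\fa$-module. The sum of the $2^f$ ideals in the $A$-orbit of $\fa$ has a faithful module of dimension~$D$. Irreducible modules of this sum are tensor products, and $xy\geq x+y$ for $x,y\geq2$, so
\begin{equation}\label{eq:orbit}
2^fd\leq D.
\end{equation}
In particular $B$ has rank $n-f\geq7n/8$, and it embeds in $\Aut(\fa)$ by Lemma~\ref{lem:normal}. A finite abelian group of automorphisms preserves a Cartan subalgebra \cite{BM}, so the rank of $B$ is at most twice the rank of~$\fa$. Hence $\fa$ is $\mathfrak{sl}_d$, $\mathfrak{so}_d$ or $\mathfrak{sp}_d$ with $d\geq9$.

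Let $\mathbf{G}_\fa$ be $\GL_d(\CC)$, $\mathrm{O}_d(\CC)$ or $\mathrm{Sp}_d(\CC)$ accordingly. Let $B_0\subset B$ be the subgroup acting on $\fa$ by conjugation by elements of~$\mathbf{G}_\fa$, and let $b$ be its rank. Then $B_0=B$, except possibly for $\mathfrak{sl}_d$, where the index is at most~$2$.

\begin{lemma}\label{lem:2group}
There is an integer $e\geq0$ such that
\[d\geq2^e(b-2e+1)\geq2^e\cdot 3n/4,\]
and such that a subgroup $B'\subset B_0$, of index at most $2^{e+1}$ in~$B$, lifts to an elementary abelian $2$-subgroup of~$\mathbf{G}_\fa$.
\end{lemma}

\begin{proof}
Commutators of lifts define an alternating pairing $B_0\times B_0\to\{\pm1\}$. Let $2e$ be its rank. Its radical has rank $b-2e$, has commuting lifts, and embeds in $\mathrm{PGL}_d(\CC)$. These lifts therefore have at least $b-2e+1$ common eigenspaces. Each eigenspace is preserved by the lifts of~$B_0$, so its dimension is divisible by~$2^e$. This gives the first inequality, and also $2^e\leq d$.

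By \eqref{eq:orbit} we then have $f+e\leq\log_2D$. So $b-2e+1\geq n-f-2e\geq3n/4$.

A maximal isotropic subgroup of $B_0$ has index $2^e$ and commuting lifts. For $\mathfrak{sl}_d$, rescale the lifts of a basis to make them involutions. In the other two cases, squaring the lifts defines a homomorphism to $\{\pm1\}$; take its kernel and lift a basis.
\end{proof}

\begin{lemma}\label{lem:standard}
The group $\Lambda$ is standard.
\end{lemma}

\begin{proof}
Let $V$ be a nontrivial composition factor of the complexified linear part. If two simple ideals acted nontrivially on~$V$, we would have $\dim V\geq(3n/4)^2>D$. So $V$ is a module of a single ideal~$\fa$. Suppose that it is neither the standard module nor its dual.

Since $d\geq3n/4$, Fact~\ref{fact:small} gives $2\dim V\geq d(d-1)-2>D$. Twisting $V$ by an element of $A$ gives another composition factor, which must therefore be isomorphic to~$V$. Hence $B=A$. Also $B_0=B$, for otherwise $V$ would be a self-dual $\mathfrak{sl}_d$-module, of dimension at least $d^2-1>D$. Thus $b=n$, and Lemma~\ref{lem:2group} gives $d\geq n+1$ if $e=0$, and $d\geq3n/2$ if $e\geq1$.

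By Fact~\ref{fact:small}, this forces $\dim V\geq n(n+1)/2>D$, except possibly if $\fa=\mathfrak{sp}_d$ and $e=0$. In that case $B'$ has rank at least $n-1$, so its lift has at least $n$ common eigenspaces. They are symplectic, so $d\geq2n$, and again $\dim V>D$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.(2)}

Choose one ideal $\fa$ in each $A$-orbit of simple ideals, with its subgroup $B'$ from Lemma~\ref{lem:2group}. As $A$ is abelian, $B'$ has the same lifting property for all ideals in the orbit. The codimension of $B'$ in~$A$ is at most
\[f+e+1\leq2^{f+e}\leq\frac{4}{3n}\,2^fd.\]
By Lemma~\ref{lem:standard}, the sum of the numbers $2^fd$ over all orbits is at most~$D$. So the intersection $A'$ of the groups $B'$ has codimension less than $2(n+1)/3$, and
\begin{equation}\label{eq:big}
|A'|\geq2^{(n-2)/3}>n(n+1)>2D.
\end{equation}
The set $\cT=A'\smallsetminus\{1\}$ satisfies condition~(1) of Theorem~\ref{thm:obstruction}; the lifts are nonscalar by Lemma~\ref{lem:normal}.

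Fix $\fa$, and let $m_\chi$ be the multiplicities of the characters of $A'$ in~$\CC^d$. Then
\[\sum_{s\in A'}(\tr s_\fa)^2=|A'|\sum_\chi m_\chi^2\geq|A'|\,d.\]
If $|\tr s_\fa|\leq4$ for all $s\in\cT$, then $|A'|\leq d^2/(d-16)\leq2d\leq2D$, contrary to \eqref{eq:big}. So condition~(2) holds as well. By Theorem~\ref{thm:obstruction}, the action of $\Lambda$ is not proper, a contradiction.\qed

\section{Proper actions for Coxeter groups of type FC}\label{sec:FC}

Finally we prove Theorem~\ref{thm:main}.(1). By taking products of actions, we may assume that the group $\Gamma$ is irreducible and infinite. Some $m_{i,j}$ is then infinite. We write $|\gamma|$ for the word length.

\subsection{The affine action}

For $t\geq1$, define a symmetric bilinear form on $\RR^k$ by $\langle e_i,e_j\rangle_t=-\cos(\pi/m_{i,j})$ if $m_{i,j}<\infty$, and $\langle e_i,e_j\rangle_t=-t$ otherwise. Let $s_i$ act by $x\mapsto x-2\langle x,e_i\rangle_t\,e_i$.

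We recall some standard facts \cite{V,BB}. This representation is faithful and discrete. Each \emph{root} $\gamma e_i$ is positive or negative, meaning that its coordinates are all $\geq0$ or all $\leq0$. The positive roots $\alpha$ correspond bijectively to the reflections $s_\alpha\in\Gamma$, and $\gamma\alpha$ is positive if and only if $|\gamma s_\alpha|>|\gamma|$. Every reflection has a palindromic reduced expression. We regard each root as a polynomial function of~$t$.

Call a positive root \emph{spherical} if its support generates a finite group. There are finitely many such roots, and they do not depend on~$t$. Let $\mathcal{P}$ be the finite set of pairs $(\alpha_0,e_i)$, where $\alpha_0$ is spherical and $m_{i,j}=\infty$ for some $j$ in its support. For such a pair, $\tau=-\langle\alpha_0,e_i\rangle_t$ is an affine function of~$t$ with positive slope. Fix $t_0>1$ so that $\tau(t_0)>1$ for all pairs of~$\mathcal{P}$. From now on everything is evaluated at~$t_0$, and a dot denotes the derivative at~$t_0$.

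Let $\EE$ be the affine space of bilinear forms $\psi$ on $\RR^k$ satisfying
\[\psi(x,y)+\psi(y,x)=\tfrac{\mathrm{d}}{\mathrm{d}t}\big|_{t_0}\langle x,y\rangle_t.\]
It has dimension $k(k-1)/2$. The formula
\begin{equation}\label{eq:action}
(\psi\cdot\gamma)(x,y)=\psi(\gamma x,\gamma y)+\langle\dot\gamma x,\gamma y\rangle
\end{equation}
defines a right affine action on bilinear forms, by the Leibniz rule. It preserves~$\EE$, as one sees by differentiating $\langle\gamma x,\gamma y\rangle_t=\langle x,y\rangle_t$. For right-angled $\Gamma$ and a nondegenerate form, this is the action of \cite{DGK} in other coordinates.

The Gram matrix has a negative eigenvalue, because $t_0>1$. By the Perron--Frobenius theorem, there is a vector $v$ with positive coordinates such that $\langle v,e_i\rangle<0$ for all~$i$. The linear form $h=-\langle\cdot,v\rangle_{t_0}$ is comparable to a norm on the cone of nonnegative vectors. By discreteness, $h$ tends to infinity on the set of positive roots.

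\subsection{Growth of roots}

Let $U_q$ be the Chebyshev polynomials of the second kind, so that $U_0=1$ and $U_1(\tau)=2\tau$. The next lemma is in the spirit of the dominance order of Brink--Howlett \cite{BH}.

\begin{lemma}\label{lem:split}
Every nonspherical positive root can be written, for $t$ near $t_0$, as
\[\alpha=U_q(\tau)\beta_1+U_{q-1}(\tau)\beta_2,\]
where $q\geq1$, the function $\tau$ comes from a pair of~$\mathcal{P}$, and $\beta_1,\beta_2$ are positive roots with $|s_{\beta_1}|,|s_{\beta_2}|<|s_\alpha|$.
\end{lemma}

\begin{proof}
Take a reduced expression $s_\alpha=s_{i_l}\cdots s_{i_1}s_{i_0}s_{i_1}\cdots s_{i_l}$. Among the positive roots $s_{i_p}\cdots s_{i_1}e_{i_0}$, the first nonspherical one has the form $s_i\alpha_0$ with $\alpha_0$ spherical. The support of $\alpha_0$ together with $i$ generates an infinite group, so $(\alpha_0,e_i)\in\mathcal{P}$ by the FC condition. Write $\alpha=\gamma s_i\alpha_0$, where $\gamma s_i$ is the corresponding prefix of the reduced expression. Then $\beta=\gamma e_i$ is positive and $s_\alpha\beta$ is negative. Also $\beta\neq\alpha$, since $\langle\alpha,\beta\rangle=\tau>1$.

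Let $\gamma'$ have minimal length in the coset $\gamma\langle s_i,s_{\alpha_0}\rangle$. The roots $\gamma'e_i$ and $\gamma'\alpha_0$ are positive, with inner product $-\tau<-1$. They form the basis of an infinite dihedral root system containing $\alpha$ and~$\beta$. Naming them $\beta_1,\beta_2$ in a suitable order, we obtain the stated formula for some $q\geq0$, with $U_{-1}=0$. If $q=0$, then $s_\alpha=s_{\beta_1}$ would keep $\beta$ positive. So $q\geq1$.

Finally, $s_\alpha$ is an alternating word of length $2q+1$ in $s_{\beta_1},s_{\beta_2}$. By the positivity criterion, extending an alternating word by one letter on either side increases its length in~$\Gamma$. This gives the inequalities.
\end{proof}

\begin{lemma}\label{lem:depth}
We have $|s_\alpha|=O(\log h(\alpha))$ as the positive root $\alpha$ tends to infinity.
\end{lemma}

\begin{proof}
It suffices to find $\kappa>0$ such that $\max_i\langle\alpha,e_i\rangle\geq\kappa h(\alpha)$ for all but finitely many~$\alpha$, since some $s_i$ then reduces $h(\alpha)$ by a definite factor. If there is no such~$\kappa$, a sequence of vectors $\alpha/h(\alpha)$ converges to a nonzero nonnegative vector $\xi$ with $\langle\xi,\xi\rangle=0$ and $\langle\xi,e_i\rangle\leq0$ for all~$i$. Then $\langle\xi,e_i\rangle=0$ on the support of~$\xi$. If $m_{i,j}=\infty$ for some $i,j$ in this support, then
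\[0=\langle\xi,e_i+e_j\rangle\leq(1-t_0)(\xi_i+\xi_j)<0.\]
So by the FC condition the support generates a finite group. The form is positive definite on its span, contradicting $\langle\xi,\xi\rangle=0$.
\end{proof}

\begin{proposition}\label{prop:growth}
We have $h(\dot\alpha)\geq0$ for all positive roots~$\alpha$, and $h(\dot\alpha)/h(\alpha)\to+\infty$ as $\alpha$ tends to infinity.
\end{proposition}

\begin{proof}
The zeros of $U_q$ lie in $(-1,1)$. So there is $\eps>0$ such that every coefficient $c=U_q(\tau)$ satisfies $\dot c\geq q\eps c$. The first assertion follows from Lemma~\ref{lem:split}, by induction on~$|s_\alpha|$.

If $q=1$ in Lemma~\ref{lem:split} and $\beta_2$ is nonspherical, apply the lemma again to~$\beta_2$, and so on. This writes $\alpha$ as a sum of at most $|s_\alpha|$ terms $c\beta$, with $\beta$ a positive root and $c=U_q(\tau)$ for some $q\geq1$, plus possibly one spherical root.

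Suppose that for some $R\geq0$, the quantity $h(\dot\beta)-Rh(\beta)$ is bounded below on positive roots. This holds for $R=0$. Then the terms above satisfy
\[h(\dot c\beta+c\dot\beta)\geq(R+\eps)\,h(c\beta)-C\]
with a uniform constant $C\geq0$. Indeed, this is clear when $q\eps\geq R+\eps$, and $c$ is bounded for the finitely many other values of~$q$. Summing, we get
\[h(\dot\alpha)\geq(R+\eps)h(\alpha)-O(|s_\alpha|).\]
By Lemma~\ref{lem:depth}, the quantity $h(\dot\alpha)-(R+\eps/2)h(\alpha)$ is bounded below. Since $\eps$ does not depend on~$R$, we can iterate and reach arbitrarily large~$R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.(1)}

For a reduced expression $\gamma=s_{i_1}\cdots s_{i_l}$, we have
\[\gamma v=v+\sum_{p=1}^lc_p\alpha_p,\qquad c_p=-2\langle v,e_{i_p}\rangle_t,\quad\alpha_p=s_{i_1}\cdots s_{i_{p-1}}e_{i_p}.\]
The $\alpha_p$ are distinct positive roots. The $c_p$ are positive, range over a finite set, and satisfy $\dot c_p\geq0$. So $\gamma v$ is a nonnegative vector, and Proposition~\ref{prop:growth} gives
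\begin{equation}\label{eq:diverge}
h(\dot\gamma v)/h(\gamma v)\longrightarrow+\infty\quad\text{as }|\gamma|\to+\infty.
\end{equation}

Suppose that $\psi$ and $\psi\cdot\gamma$ both lie in a given compact subset of~$\EE$. Evaluating \eqref{eq:action} at $(v,\gamma^{-1}v)$, we find
\[h(\dot\gamma v)=\psi(\gamma v,v)-(\psi\cdot\gamma)(v,\gamma^{-1}v)\leq C\big(h(\gamma v)+h(\gamma^{-1}v)\big)=2C\,h(\gamma v),\]
where $C$ depends only on the compact set. By \eqref{eq:diverge}, this holds for only finitely many~$\gamma$. The action is therefore properly discontinuous.\qed

\end{document}
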